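\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\Gal{\operatorname{Gal}}
\def\Pic{\operatorname{Pic}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\fA}{\mathcal A}
\newcommand{\fE}{\mathcal E}
\newcommand{\fK}{\mathcal K}
\newcommand{\fL}{\mathcal L}
\newcommand{\fO}{\mathcal O}
\newcommand{\fX}{\mathcal X}
\newcommand{\go}{\mathfrak o}
\newcommand{\gm}{\mathfrak m}
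\newcommand{\gn}{\mathfrak n}
\newcommand{\gX}{\mathfrak X}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title[Hodge cohomology on liftable varieties]{Hodge cohomology of Nori finite vector bundles on liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hodge cohomology, Nori finite vector bundles, torsion line bundles, jumping loci}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p>2\dim X+1$ which lifts to the Witt vectors. We compute the dimensions of the Hodge cohomology groups of any Nori finite vector bundle on $X$, \'etale or not, from a local system on the generic fiber. We deduce that the theorem of Green--Lazarsfeld and Simpson holds for $X$, with no condition on its Picard variety. We also prove the equality conjectured by Pink and Roessler for line bundles of every $p$-power order, provided that $X$ is ordinary in degree one or that the bundle lifts to a torsion bundle.
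\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected smooth projective variety of dimension $d$ over an algebraically closed field $k$. For a vector bundle $V$ on $X$ we write
$$H^i_\Hdg(X,V)=\bigoplus_jH^{i-j}(X,V\otimes\Omega^j_{X/k}),\qquad h^i_\Hdg(V)=\dim_kH^i_\Hdg(X,V).$$
In characteristic zero the behavior of these groups for numerically trivial line bundles is well understood. Green--Lazarsfeld \cite{gl} and Simpson \cite{si} proved the conjecture of Beauville and Catanese that every irreducible component of
$$S^{j,l}_m=\{L\in\Pic^\tau(X):\dim_kH^l(X,L\otimes\Omega^j_{X/k})\geqslant m\}$$
is a \emph{torsion coset}, that is, a translate of an abelian subvariety by a point of finite order. Pink and Roessler \cite{pr} found an algebraic proof. A key step is the equality
\begin{equation}\label{eq1}
h^i_\Hdg(L)=h^i_\Hdg(L^{\otimes a})\quad\text{for $L$ of finite order $n$ and $a$ prime to $n$.}
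\end{equation}
In characteristic $p$ they obtained partial analogs of the theorem on the loci, and conjectured that \eqref{eq1} holds when $d\leqslant p$ and $X$ lifts to $W_2(k)$ \cite[Conjecture 5.1]{pr}.

The tool available in characteristic $p$ has been the inequality $h^i_\Hdg(L)\leqslant h^i_\Hdg(L^{\otimes p})$, which comes from the work of Deligne--Illusie \cite{di}. It yields \eqref{eq1} when $p\nmid n$ and $a$ is a power of $p$. Some restriction on $a$ modulo the prime-to-$p$ part of $n$ is unavoidable, see Example \ref{gs}. Cuong \cite{cu} extended this argument to bundles $V$ defined by a representation $\rho$ of $\pi_1(X)$ with finite image. He compared $V$ with the bundle $V_\sigma$ defined by $\sigma\circ\rho$, $\sigma\in\Aut(k)$, and proved that $h^i_\Hdg(V)=h^i_\Hdg(V_\sigma)$ if $\rho$ is realizable over a finite field.

The inequality does not compare two line bundles of order $p^r$. Nor does it control a component of a jumping locus which is carried into a larger one by multiplication by $p$, or a subvariety of a supersingular abelian variety. For $p\mid n$ and $d\geqslant2$, the closest earlier result is due to Esnault--Ogus \cite{eo}, who proved the conjecture for $n=p$ and $X$ ordinary. This leaves the following question.

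\begin{question}\label{star}
Let $X$ be a liftable variety in characteristic $p$, of dimension small compared with $p$. Are the components of the $S^{j,l}_m$ torsion cosets? Does \eqref{eq1} hold when $n$ is an arbitrary power of $p$?
\end{question}

The purpose of this note is to prove the following answer.

\begin{theorem}\label{main}
Assume that $k$ has characteristic $p>2d+1$ and that $X$ is the special fiber of a smooth projective scheme $\fX$ over $W(k)$.
\begin{itemize}
\item[(i)] Every irreducible component of every $S^{j,l}_m$ is a torsion coset.
\item[(ii)] Let $L$ be a line bundle of $p$-power order. Assume either that the Frobenius is bijective on $H^1(X,\fO_X)$, or that $L$ lifts to a torsion line bundle on $\fX$. Then $h^i_\Hdg(L)=h^i_\Hdg(L^{\otimes a})$ for all $i$ and all $a$ prime to $p$.
\end{itemize}
\end{theorem}

Both parts have versions in higher rank (Theorems \ref{loci} and \ref{twist}). Our hypotheses are stronger than those of Pink and Roessler. We need a lifting to $W(k)$, a prime about twice as large, and in (ii) one of the two extra conditions. We do not settle Question \ref{star} for varieties which lift only to $W_2(k)$.

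Over $\mathbb C$, the equality \eqref{eq1} holds because Hodge cohomology is the cohomology of a local system, whose coefficients can be conjugated; see \cite[Proposition 1]{eo}. A line bundle of order $p^r>1$ in characteristic $p$ comes from no local system on $X$. We find a substitute on the geometric generic fiber $Y$ of $\fX$. We call $V$ \emph{Nori finite} if it is obtained from a torsor under a finite $k$-group scheme $G$ and a representation of $G$ \cite{no}, and \emph{\'etale} if $G$ can be taken \'etale. In Section 2 we attach to any such $V$ a representation $\rho_V$ of $\pi_1(Y)$ over a truncated valuation ring. In Section 3 we prove that
$$h^i_\Hdg(V)=\text{the minimal number of generators of }\ p^{\frac12-\frac1p}\,H^i(Y,\rho_V).$$
The right hand side has two kinds of symmetry. Automorphisms of the coefficient ring give (ii), in Section 4. The Galois group of a number field, acting on $\pi_1(Y)$, gives (i), in Section 5. The formula also gives a surjectivity criterion for Nori's fundamental group scheme (Corollary \ref{nori}).

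The construction of $\rho_V$ is a truncated form of that of Deninger--Werner \cite{dw}, and our proof follows the pro-\'etale method of W\"urthen \cite{wu}; here $V$ need not lift. The comparison rests on \cite{sc, bms}. The idea of extracting an exact equality from the approximate one in \cite{bms} was used for constant coefficients by Min \cite{mi}, and approximate comparisons with coefficients appear in \cite{mw}. For \'etale $V$ the formula follows from \cite{fm, fa}. Galois homotheties were applied to subvarieties of abelian varieties by Lang, Bogomolov and Hindry (see \cite{hi}), and to jumping loci in characteristic zero by Esnault--Kerz \cite{ek}.

\section{Representations attached to Nori finite vector bundles}

From now on $k$ has characteristic $p\geqslant5$, $W=W(k)$, and $\fX$ is a smooth projective $W$-scheme with connected special fiber $X$ of dimension $d$. Let $C$ be the completion of an algebraic closure of $K=W[1/p]$, with valuation ring $\go$ and maximal ideal $\gm$. The valuation is normalized by $v(p)=1$, and for $t\in\bQ$ we denote by $p^t$ an element of valuation $t$. We put
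$$R=\go/p^{1-\frac1p},\qquad \lambda=p^{\frac12-\frac1p}.$$
Thus $R$ is a local $k$-algebra with residue field $k$, every element of $\gm R$ is nilpotent, and $\lambda^2\neq0$ in $R$. We write $X_R=X\otimes_kR=\fX\otimes_WR$. An $\go$-module is \emph{almost zero} if it is killed by $\gm$. An \emph{almost isomorphism} is a map with almost zero kernel and cokernel.

Let $Y=\fX\otimes_WC$, and let $\gX$ be the $p$-adic completion of $\fX\otimes_W\go$. We omit base points from fundamental groups. We also regard $Y$ as an adic space, which does not change the \'etale cohomology of torsion local systems, and we use its pro-\'etale site \cite{sc}. Specialization is a morphism of ringed sites
$$\nu:(Y_{\text{pro\'et}},\widehat\fO^+_Y)\longrightarrow(\gX_{\mathrm{Zar}},\fO_\gX).$$
For rational $0<t\leqslant1$ let $\fO_t=\widehat\fO_Y^+/p^t=\fO_Y^+/p^t$, and let $\overline\fO=\fO_{1-1/p}$. If $E$ is a vector bundle on $X_R$, then $\nu^*E$ is a locally free $\overline\fO$-module.

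\begin{lemma}\label{prim}
Let $Y'\to Y$ be a connected finite \'etale covering. The map
$$H^i(Y',\bF_p)\otimes_{\bF_p}\go/p^t\longrightarrow H^i(Y',\fO_t)$$
is an almost isomorphism for all $i$, and an isomorphism for $i=0$.
\end{lemma}
\begin{proof}
For $t=1$ the first assertion is the primitive comparison theorem \cite[Theorem 5.1]{sc}. For $t<1$ it follows by comparing the resolution
$$0\longrightarrow\fO_t\xrightarrow{p^{1-t}}\fO_1\xrightarrow{\ p^t\ }\fO_1\xrightarrow{p^{1-t}}\cdots$$
with the analogous resolution of the constant sheaf $\go/p^t$.

For $i=0$, evaluation at a $C$-point is a retraction of the map. So it is enough to show that a section of $\fO_t$ killed by $\gm$ vanishes. \'Etale locally such a section is given by a function $f\in\fO^+(U)$ on an affinoid variety $U$, with $|\gamma f(y)|\leqslant|p^t|$ for all $\gamma\in\gm$ and $y\in U(C)$. Then $|f(y)|\leqslant|p^t|$ for all $y$. Hence $f/p^t$ is power bounded, and $f\in p^t\fO^+(U)$.
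\end{proof}

By a \emph{representation} we mean a homomorphism $\rho:\pi_1(Y)\to\GL_r(R)$ with open kernel. The corresponding local system is also denoted by $\rho$.

\begin{definition}
A vector bundle $E$ on $X_R$ is \emph{associated} with a representation $\rho$ if $\nu^*E\simeq\rho\otimes_R\overline\fO$.
\end{definition}

This relation is compatible with tensor products and with pullback by morphisms of $W$-schemes. Moreover $E$ determines $\rho$ up to isomorphism. Indeed, by Lemma \ref{prim}, $\rho$ is the representation on $H^0(Y',\nu^*E)$ for any sufficiently large Galois covering $Y'$.

\begin{example}\label{ex}
(i) Let $\psi:\pi_1(X)\to\GL_r(R)$ have open kernel. It defines a vector bundle $E_\psi$ on $X_R$, by descent along an \'etale Galois covering of $X$. This covering lifts to $\fX$, so $E_\psi$ is associated with the composite of $\psi$ and the specialization map $\pi_1(Y)\to\pi_1(X)$. We denote the composite by $\psi$ as well.

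(ii) Let $\fL$ be a line bundle on $\fX\otimes_W\go$ with a trivialization of $\fL^{\otimes n}$. The sections $s$ of $\nu^*\fL$ with $s^{\otimes n}=1$ form a $\mu_n$-torsor on $Y$, and each of them generates $\nu^*\fL$. Hence $\fL|_{X_R}$ is associated with a character whose values lie in the image of $\mu_n(\go)$.
\end{example}

\begin{proposition}\label{exist}
For every Nori finite vector bundle $V$ on $X$, the bundle $V_R=V\otimes_kR$ is associated with a representation $\rho_V$.
\end{proposition}
\begin{proof}
Let $V$ come from a representation $G\to\GL_r$. For some $n\geqslant1$, its composite with the $n$-th Frobenius of $\GL_r$ kills $G^0$. Then $(F_X^n)^*V$ becomes trivial on a connected finite \'etale covering of $X$. Let $Y_0\to Y$ be the geometric generic fiber of the lifting of this covering to $\fX$.

Put $\delta=p^{-n}$ and $\fE=\nu^*(V\otimes_k\go/p)$, a locally free $\fO_1$-module. Affinoid perfectoids form a basis of the pro-\'etale site \cite[Proposition 4.8]{sc}, so $f\mapsto f^{p^n}$ is an isomorphism of sheaves of rings $\fO_\delta\to\fO_1$. It carries the transition matrices of $V$ to those of $(F_X^n)^*V$. Therefore $\fE/p^\delta$ has a basis $s_1,\dots,s_r$ over $Y_0$.

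Write $\widetilde H^1(-)=\varinjlim H^1(Y',-)$, where $Y'$ runs over the pointed connected finite \'etale coverings of $Y_0$. Since $\widetilde H^1(\bF_p)=0$, Lemma \ref{prim} shows that $\widetilde H^1(\fO_\delta)$ is almost zero. The sheaf $p^\delta\fE$ has a finite filtration with quotients isomorphic to $\fE/p^\delta$. Hence $\widetilde H^1(p^\delta\fE)$ is almost zero too. It follows that over some $Y'$ the sections $p^{\delta/2}s_j$ lift to sections of $\fE$. These liftings lie in $p^{\delta/2}\fE\simeq\fE/p^{1-\delta/2}$. The corresponding sections of $\fE/p^{1-\delta/2}$ agree with the $s_j$ modulo the nilpotent element $p^{\delta/2}$, so they form a basis.

As $\delta/2<1/p$, we have shown that $\nu^*V_R$ is free over $Y'$. We may take $Y'$ Galois over $Y$, with group $\Gamma$. By Lemma \ref{prim}, $M=H^0(Y',\nu^*V_R)$ is a free $R$-module of rank $r$, and $M\otimes_R\overline\fO\to\nu^*V_R$ is an isomorphism over $Y'$. It is $\Gamma$-equivariant, so it descends to $Y$.
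\end{proof}

\section{Hodge cohomology and \'etale cohomology}

We say that a degree $i\geqslant0$ is \emph{admissible} if $p>2\min(i+1,d)+1$. When $p>2d+1$ all degrees are admissible. For a vector bundle $E$ on $X_R$ we put $H^i_\Hdg(X_R,E)=\bigoplus_jH^{i-j}(X_R,E\otimes\Omega^j_{X_R/R})$.

\begin{proposition}\label{close}
Let $E$ be associated with $\rho$ and let $i$ be admissible. There are $R$-linear maps
$$\alpha:H^i_\Hdg(X_R,E)\longrightarrow H^i(Y,\rho),\qquad\beta:H^i(Y,\rho)\longrightarrow H^i_\Hdg(X_R,E)$$
such that $\alpha\beta$ and $\beta\alpha$ are both multiplication by $\lambda$.
\end{proposition}
\begin{proof}
Call two $\go$-modules \emph{$\gamma$-close} if there are maps in both directions whose two composites are multiplication by $\gamma$. Along a chain of modules the constants multiply. If $u:M\to N$ is an almost isomorphism, then $M$ and $N$ are $\gamma$-close for every $\gamma\in\gm$. To see this, write $\gamma=\gamma_1\gamma_2$ with $\gamma_1,\gamma_2\in\gm$, and send $y\in N$ to $\gamma_2x$, where $u(x)=\gamma_1y$.

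Put $e=\min(i+1,d)$, $\fK=R\nu_*\widehat\fO_Y^+$ and $\widetilde\Omega=L\eta_{\zeta_p-1}\fK$, where $\zeta_p$ is a primitive $p$-th root of unity. We trivialize the Breuil--Kisin twists and use three facts in the derived category of $\fO_\gX$-modules.
\begin{itemize}
\item[(a)] There are morphisms in both directions between $\tau^{\leqslant e}\widetilde\Omega$ and $\tau^{\leqslant e}\fK$ whose composites are $(\zeta_p-1)^e$. This is \cite[Lemma 6.9]{bms}, which applies because $\mathcal H^0(\fK)$ is torsion free.
\item[(b)] The sheaves $\mathcal H^j(\fK)$ are almost zero for $j>d$. Indeed, by almost purity $\fK$ is locally almost isomorphic to a complex computing continuous cohomology of $\bZ_p^d$ \cite[Section 8]{bms}.
\item[(c)] We have $\tau^{\leqslant e}\widetilde\Omega\simeq\bigoplus_{j\leqslant e}\Omega^j_{\gX/\go}[-j]$ \cite{mi}.
\end{itemize}
We recall the reason for (c). The complex $\widetilde\Omega$ is a commutative algebra with cohomology algebra $\bigoplus\Omega^j_{\gX/\go}$, and $\tau^{\leqslant1}\widetilde\Omega$ is the shifted completed cotangent complex of $\gX$ over $\bZ_p$ \cite[Theorem 8.3, Corollary 8.13, Proposition 8.15]{bms}. The latter splits because $\gX$ comes from $W$. Since $e<p$, the splitting extends to all degrees $\leqslant e$ by antisymmetrization, as in \cite{di}.

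Now apply the functor $\Phi=H^i(\gX,-\otimes^{\mathbf L}_{\fO_\gX}E)$. By (c), $\Phi(\tau^{\leqslant e}\widetilde\Omega)=H^i_\Hdg(X_R,E)$. By (a), this module is $(\zeta_p-1)^e$-close to $\Phi(\tau^{\leqslant e}\fK)$. The $\fO_\gX$-module $E$ is perfect of Tor-dimension one, so $(\tau^{>e}\fK)\otimes^{\mathbf L}E$ lies in degrees $\geqslant e$. Hence $\Phi(\tau^{\leqslant e}\fK)\to\Phi(\fK)$ is an isomorphism if $e=i+1$. If $e=d$ it is an almost isomorphism, by (b). The projection formula gives
$$\Phi(\fK)=H^i(Y,\nu^*E)=H^i(Y,\rho\otimes_R\overline\fO).$$
The map from $H^i(Y,\rho)$ to this module is an almost isomorphism, by Lemma \ref{prim} and the Hochschild--Serre spectral sequence of a Galois covering which trivializes $\rho$.

So the two modules in the statement are $(\zeta_p-1)^e\gamma$-close for every $\gamma\in\gm$. Since $p$ is odd and $i$ is admissible, $2e\leqslant p-3$, and
$$v\big((\zeta_p-1)^e\big)\leqslant\frac{p-3}{2(p-1)}<\frac{p-2}{2p}=v(\lambda).$$
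Thus they are $\lambda$-close.
\end{proof}

The ring $R$ is coherent, so the same spectral sequence shows that $H^i(Y,\rho)$ is finitely presented. We define
$$b^i(\rho)=\text{the minimal number of generators of the $R$-module }\lambda H^i(Y,\rho).$$

\begin{theorem}\label{comp}
Let $i$ be admissible.
\begin{itemize}
\item[(i)] If a vector bundle $E$ on $X_R$ is associated with $\rho$, then $b^i(\rho)\leqslant h^i_\Hdg(E|_X)$.
\item[(ii)] For every Nori finite vector bundle $V$ on $X$ we have $h^i_\Hdg(V)=b^i(\rho_V)$.
\end{itemize}
\end{theorem}
\begin{proof}
A finitely generated submodule of $\go^h$ is free of rank at most $h$. Consequently, if an $\go$-module is generated by $h$ elements, then so is each of its finitely generated subquotients. Write $A=H^i_\Hdg(X_R,E)$, $B=H^i(Y,\rho)$ and $h=h^i_\Hdg(E|_X)$.

(i) The complex $\bigoplus_jR\Gamma(X_R,E\otimes\Omega^j_{X_R/R})[-j]$ is perfect over the local ring $R$. So it is represented by a complex of finite free modules whose differentials vanish modulo $\gm$. By base change its term of degree $i$ has rank $h$. Thus $A$ is a subquotient of $R^h$. The same holds for $\lambda B=\alpha(\beta B)$, whence $b^i(\rho)\leqslant h$.

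(ii) For $E=V_R$ we have $A\simeq R^h$. The module $\lambda^2A=\beta(\lambda\,\alpha A)$ is a subquotient of $\lambda B$. It needs $h$ generators, because $\lambda^2\neq0$ in $R$. Hence $b^i(\rho_V)\geqslant h$.
\end{proof}

\begin{remark}
If $V$ is \'etale and defined by $\rho:\pi_1(X)\to\GL_r(k)$, then $H^i(Y,\rho_V)$ is free over $R$. In this case (ii) is the known equality $h^i_\Hdg(V)=\dim_kH^i(Y,\rho)$. For other bundles the factor $\lambda$ cannot be omitted. For instance, let $L$ have order $p$ and lift to a line bundle of order $p$ on $\fX$. Then $h^0_\Hdg(L)=0$, but $H^0(Y,\rho_L)\simeq\go/(\zeta_p-1)$ by Example \ref{ex}(ii).
\end{remark}

Degree zero is admissible in every dimension. This has a consequence for Nori's fundamental group scheme $\pi^N$.

\begin{corollary}\label{nori}
Let $f:\fX'\to\fX$ be a morphism of smooth projective $W$-schemes with connected fibers. If $\pi_1(Y')\to\pi_1(Y)$ is surjective on the geometric generic fibers, then $\pi^N(X')\to\pi^N(X)$ is faithfully flat on the special fibers.
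\end{corollary}
\begin{proof}
Let $G$ be a finite quotient of $\pi^N(X)$ and $H\subset G$ the image of $\pi^N(X')$. Let $V$ be the bundle defined by the regular representation of $G$. Then $h^0(V)=1$, and $h^0(f^*V)$ is the index of $H$. Now $\rho_{f^*V}$ is the restriction of $\rho_V$ to $\pi_1(Y')$, so the two representations have the same invariants. By Theorem \ref{comp}(ii) the index is $1$.
\end{proof}

\section{Line bundles of $p$-power order}

In this section $L$ is a line bundle on $X$ whose order is a power of $p$. We assume that at least one of the following conditions holds:
\begin{itemize}
\item[(A)] the Frobenius is bijective on $H^1(X,\fO_X)$;
\item[(B)] $L$ lifts to a torsion line bundle on $\fX$.
\end{itemize}
Condition (A) holds if $X$ is ordinary. It does not imply (B), as one sees on non-canonical liftings of ordinary elliptic curves.

\begin{lemma}\label{factor}
We have $\rho_L=\chi\psi$, where the character $\chi$ has values in the image of $\mu_{p^\infty}(\go)$ and $\psi$ is a character $\pi_1(X)\to1+\gm R$.
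\end{lemma}
\begin{proof}
Under (B), the $p$-primary part of the lifting still lifts $L$, and Example \ref{ex}(ii) applies with $\psi=1$. So assume (A).

We first lift $L$ to a torsion line bundle on $\fX\otimes_W\go$. The projective $W$-scheme $P=\Pic^\tau_{\fX/W}$ is flat by a theorem of Raynaud \cite[Th\'eor\`eme 4.1.2]{ra}, since the absolute ramification index of $W$ is less than $p-1$. Hence $P(C)=P(\go)\to P(k)$ is surjective. Let $P_1$ be its kernel.

The abelian variety $P_K^0$ extends to an abelian scheme $\fA$ over $W$, by the criterion of N\'eron--Ogg--Shafarevich. The Poincar\'e bundle extends to the regular scheme $\fX\times_W\fA$, and this gives a homomorphism $\fA\to P$. On special fibers it is injective on prime-to-$p$ torsion, so its kernel there is finite. Also $\fA(C)$ has finite index in $P(C)$. Therefore $D=\ker(\fA(\go)\to\fA(k))$ has finite index in $P_1$. The group $D$ is divisible, being the group of $\go$-points of a formal group of finite height. If $\fL_1\in P(\go)$ lifts $L$, then $\fL_1^{\otimes n}\in D$ for some $n>0$, so $\fL_1^{\otimes n}=\mathcal N^{\otimes n}$ with $\mathcal N\in D$. Let $\fL$ be the $p$-primary part of the torsion bundle $\fL_1\otimes\mathcal N^{-1}$. It lifts $L$.

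By Example \ref{ex}, it remains to show that $N=L_R\otimes(\fL|_{X_R})^{-1}$ is of the form $E_\psi$ with $\psi$ as stated. This bundle is trivial on $X$, and it is defined over a finite dimensional $k$-subalgebra of $R$, with maximal ideal $\gn$ say. So it comes from a class in $H^1(X,1+\gn\otimes\fO_X)$. By Artin--Schreier theory, $H^j(X_{\text{\'et}},k)$ maps isomorphically onto the part of $H^j(X,\fO_X)$ on which the Frobenius is bijective. Thus $H^j(X_{\text{\'et}},k)\to H^j(X,\fO_X)$ is injective for $j=2$ and, by (A), surjective for $j=1$. This gives $H^1(X_{\text{\'et}},\fO_X/k)=0$. The \'etale sheaf $(1+\gn\otimes\fO_X)/(1+\gn)$ is a successive extension of copies of $\fO_X/k$, so its first cohomology vanishes as well. Hence our class comes from $H^1(X_{\text{\'et}},1+\gn)=\Hom(\pi_1(X),1+\gn)$.
\end{proof}

The next theorem contains Theorem \ref{main}(ii). It also allows the twist considered in \cite{cu}, independently of the choice of $a$.

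\begin{theorem}\label{twist}
Assume {\rm(A)} or {\rm(B)}. Let $V$ be an \'etale Nori finite vector bundle, $\sigma\in\Aut(k)$ and $a$ an integer prime to $p$. Then for every admissible $i$,
$$h^i_\Hdg(V\otimes L)=h^i_\Hdg(V_\sigma\otimes L^{\otimes a}).$$
\end{theorem}
\begin{proof}
The cyclotomic polynomials of $p$-power index are irreducible over $K$. So $W(\sigma)$ extends to an automorphism of $K(\mu_{p^\infty})$ which acts by $\zeta\mapsto\zeta^a$ on $\mu_{p^\infty}$. We extend it to the algebraic closure and then by continuity to an automorphism $\theta$ of $C$. Since $\theta$ preserves the valuation, it acts on $R$ and preserves the ideal $\lambda R$. For every representation $\rho$ it induces a semilinear bijection $H^i(Y,\rho)\to H^i(Y,\theta\circ\rho)$. Hence $b^i(\rho)=b^i(\theta\circ\rho)$.

By Example \ref{ex}(i), $\theta\circ\rho_V=\rho_{V_\sigma}$. By Lemma \ref{factor},
$$\theta\circ\rho_L=\chi^a\cdot(\theta\circ\psi)=\rho_L^a\,\psi',\qquad\psi'=(\theta\circ\psi)\psi^{-a}:\pi_1(X)\longrightarrow1+\gm R.$$
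Therefore $\theta\circ\rho_{V\otimes L}$ is associated with $(V_\sigma\otimes L^{\otimes a})_R\otimes E_{\psi'}$. The restriction of this bundle to $X$ is $V_\sigma\otimes L^{\otimes a}$. The two parts of Theorem \ref{comp} now give
$$h^i_\Hdg(V\otimes L)=b^i(\rho_{V\otimes L})=b^i(\theta\circ\rho_{V\otimes L})\leqslant h^i_\Hdg(V_\sigma\otimes L^{\otimes a}).$$
The hypothesis holds for $L^{\otimes a}$ too. Applying the inequality to $V_\sigma$, $L^{\otimes a}$, $\sigma^{-1}$ and an inverse of $a$ modulo a large power of $p$, we get the opposite one.
\end{proof}

\begin{corollary}\label{mixed}
Let $M$ be a line bundle of order $p^rn$, where $p\nmid n$. Assume that {\rm(A)} holds or that $M$ lifts to a torsion line bundle on $\fX$. If $a$ is prime to $p$ and congruent modulo $n$ to a power of $p$, then $h^i_\Hdg(M)=h^i_\Hdg(M^{\otimes a})$ for every admissible $i$.
\end{corollary}
\begin{proof}
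Write $M=V\otimes L$ with $V$ of order $n$ and $L$ of order $p^r$, and take for $\sigma$ a power of the Frobenius.
\end{proof}

The Godeaux--Serre construction shows why a condition on $a$ modulo $n$ is needed.

\begin{example}\label{gs}
Let $G=\bF_p\rtimes\bF_p^\times$ act freely on a smooth complete intersection surface over $W$ (see \cite{se} and \cite[Section 4.2]{ra}), and let $\fX$ be the quotient. The special fiber of the complete intersection has no Hodge cohomology in degree one. So the line bundle $M_\kappa$ defined by a character $\kappa:G\to k^\times$ has $h^1_\Hdg(M_\kappa)=\dim_kH^1(G,\kappa)$. This is $1$ if $\kappa$ is the projection to $\bF_p^\times$, and $0$ for every other $\kappa$, in particular for the inverse of the projection.
\end{example}

\section{Jumping loci}

In this section we assume neither (A) nor (B). We begin with a symmetry of \'etale cohomology in characteristic zero. It rests on the following theorem of Serre \cite[Th\'eor\`eme 3]{wi}. If $A$ is an abelian variety over a number field $F$, there is an integer $c_0\geqslant1$ such that the image of $\Gal(\overline F/F)$ acting on $T(A)=\prod_\ell T_\ell(A)$ contains the homothety $u^{c_0}$ for every $u\in\widehat\bZ^\times$.

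\begin{lemma}\label{homo}
Let $Y$ be a connected smooth projective variety over an algebraically closed field of characteristic zero, and $Q$ a finite quotient of $\pi_1(Y)$. There is an integer $c\geqslant1$ such that
$$H^i(Y,\rho\otimes\chi)\simeq H^i(Y,\rho\otimes\chi^{u^c})\quad\text{as $\Lambda$-modules}$$
for all $i$, all $\bF_p$-algebras $\Lambda$, all $\rho:Q\to\GL_r(\Lambda)$, all $\chi:\pi_1(Y)\to\Lambda^\times$ with open kernel and all $u\in\widehat\bZ^\times$. For $Q$ trivial, one integer $c$ serves for all geometric fibers of a smooth projective family over a connected noetherian $\bQ$-scheme.
\end{lemma}
\begin{proof}
In such a family, specialization identifies the fundamental groups of the geometric fibers. By smooth and proper base change it also identifies the cohomology of corresponding local systems. This proves the last assertion, given the first. It also reduces the first assertion, by spreading out, to the case where $Y$ and its base point are defined over a number field $F$ and the ground field is $\overline F$.

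An element $g\in\Gal(\overline F/F)$ acts on the scheme $Y$ and on $\pi_1(Y)$, and $H^i(Y,\rho')\simeq H^i(Y,\rho'\circ g)$ for every local system $\rho'$ of $\Lambda$-modules. There are finitely many continuous homomorphisms $\pi_1(Y)\to Q$, so after enlarging $F$ every $g$ fixes the given one. Let $A$ be the Albanese variety. The map $\pi_1(Y)^{\mathrm{ab}}\to T(A)$ is equivariant and surjective with finite kernel. Hence the continuous automorphisms of $\pi_1(Y)^{\mathrm{ab}}$ which induce the identity on $T(A)$ form a finite group, of order $c_1$ say. If $g$ acts on $T(A)$ by $u^{c_0}$, then $gu^{-c_0}$ lies in this group. Since homotheties are central, $g^{c_1}$ acts on $\pi_1(Y)^{\mathrm{ab}}$ by $u^{c_0c_1}$. We take $c=c_0c_1$.
\end{proof}

\begin{proposition}\label{weak}
Let $V$ be a Nori finite vector bundle on $X$. There is an integer $c\geqslant1$ such that
$$h^i_\Hdg(V\otimes L)=h^i_\Hdg(V\otimes L^{\otimes u^c})$$
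for all torsion line bundles $L$, all $u\in\widehat\bZ^\times$ and all admissible $i$. For $V=\fO_X$ one may take any $c$ which satisfies Lemma \ref{homo} for $Y$ and trivial $Q$.
\end{proposition}
\begin{proof}
By Theorem \ref{comp}(ii), the two sides are $b^i(\rho_V\otimes\rho_L)$ and $b^i(\rho_V\otimes\rho_L^{u^c})$. Apply Lemma \ref{homo} with $Q$ the image of $\rho_V$.
\end{proof}

It is essential that $L$ may have order divisible by $p$ here. Over $\overline\bF_p$ the proposition then applies to every point of $\Pic^\tau(X)$. To use this we need two lemmas on a smooth projective commutative group scheme $P$ over $k$, not necessarily connected. The first is the classical degree argument (compare \cite{hi}).

\begin{lemma}\label{degree}
Let $Z\subset P$ be closed and irreducible. If $[N]Z=Z$ for an integer $N>1$ prime to $p$, then $Z$ is a torsion coset.
\end{lemma}
\begin{proof}
Let $Z\subset x+P^0$. Then $(N-1)x\in P^0$, and since $P^0$ is divisible we can choose $x$ with $(N-1)x=0$. Translating by $-x$, we may assume that $P$ is an abelian variety, of dimension $g$ say. Let $H$ be the reduced stabilizer of $Z$ and let $N'$ be a power of $N$. As $[N']$ is \'etale, $[N']^{-1}Z$ is the reduced union of $N'^{2g}/\#H[N']$ distinct translates of $Z$. By the projection formula, its degree for a symmetric ample line bundle is $N'^{2g-2\dim Z}\deg Z$. Thus $\#H[N']=N'^{2\dim Z}$ for all such $N'$, which forces $\dim H=\dim Z$. So $Z=z+H^0$ with $(N-1)z\in H^0$, and $z$ can be chosen of finite order.
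\end{proof}

\begin{lemma}\label{finite}
Let $k=\overline\bF_p$, and let $S\subset P$ be a closed subset with $s$ irreducible components. Assume that $S(k)$ is stable under multiplication by $u^c$ for all $u\in\widehat\bZ^\times$. Then each component is a coset $z+B$ of an abelian subvariety $B$, and $n_0z\in B$ for an integer $n_0\geqslant1$ which depends only on $c$ and $s$.
\end{lemma}
\begin{proof}
Let $P$ and the components of $S$ be defined over $\bF_q$. Choose a prime $\ell\neq p$ not dividing $\#P(\bF_q)$, and let $P'\subset P(k)$ be the group of points of order prime to $\ell$. Let $f$ be the order of the $q$-Frobenius on $P[\ell](k)$. For $n$ prime to $f$ we have $P(\bF_{q^n})[\ell]=P(\bF_q)[\ell]=0$, so $P(\bF_{q^n})\subset P'$. By the Lang--Weil estimates, $S\cap P'$ is therefore dense in $S$.

Let $u\in\widehat\bZ^\times$ have component $1$ at $\ell$ and component $\ell$ at every other prime. Then $u^c$ is a bijection of $S\cap P'$, and it agrees there with $[\ell^c]$. So the finite morphism $[\ell^c]$ maps $S$ onto $S$, and hence permutes its components. Each component is fixed by a power of $[\ell^c]$, and is a coset by Lemma \ref{degree}.

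For any $u\in\widehat\bZ^\times$, the bijection $u^c$ of $S(k)$ takes a coset $z+B$ to the coset $u^cz+B$. Hence it permutes the maximal cosets in $S$, which are the components. If $z+B$ is a component and $z$ has order $n$ modulo $B$, it follows that $(\bZ/n)^\times$ contains at most $s$ distinct $c$-th powers. The exponent of $(\bZ/n)^\times$ is then at most $cs$, and this bounds $n$.
\end{proof}

We can now prove Theorem \ref{main}(i) in a more precise form.

\begin{theorem}\label{loci}
Let $i=j+l$ be admissible and $m\geqslant0$. Every irreducible component of $S^{j,l}_m$, and of
$$S^i_m=\{L\in\Pic^\tau(X):h^i_\Hdg(L)\geqslant m\},$$
is a torsion coset. If $k=\overline\bF_p$, the same holds for the loci defined by the cohomology of $V\otimes L$ in place of $L$, for any Nori finite vector bundle $V$.
\end{theorem}
\begin{proof}
As in characteristic zero, it suffices to treat the total loci. Indeed, let $Z$ be a component of $S^{j,l}_m$, let $m'$ be the generic value of $h^i_\Hdg$ on $Z$, and let $Z'\supset Z$ be a component of $S^i_{m'}$. By semicontinuity, the generic dimension of each summand of $H^i_\Hdg$ on $Z'$ is at most its generic dimension on $Z$. The sum on $Z'$ is at least $m'$, so these dimensions are equal. Hence $Z'\subset S^{j,l}_m$ and $Z'=Z$. The same argument applies with coefficients in $V$.

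Put $P=(\Pic^\tau_{X/k})_{\mathrm{red}}$. If $k=\overline\bF_p$, every point of $P(k)$ has finite order, and the theorem follows from Proposition \ref{weak} and Lemma \ref{finite}.

For general $k$ we specialize, keeping the lifting. Let $W_0=W(\overline\bF_p)$. The homomorphism $W_0\to W$ is regular, so by N\'eron--Popescu desingularization \cite[Tag 07GC]{st}, $W$ is a filtered colimit of smooth $W_0$-algebras. Hence $\fX$ is the pullback of a smooth projective family $\fX_T\to T$ with geometrically connected fibers of dimension $d$, where $T$ is affine, connected and smooth over $W_0$. Since $T$ is irreducible, $T[1/p]$ is connected. Every $\overline\bF_p$-point of $T$ lifts to a $W_0$-point. By Lemma \ref{homo}, there is thus a single integer $c$ for which Proposition \ref{weak} holds, with $V$ trivial, on the fibers of $\fX_T$ over all $\overline\bF_p$-points of $T$.

Let $Z_1,\dots,Z_s$ be the components of $S^i_m$. The map $\Spec k\to T$ factors through the spectrum $U$ of a finitely generated $\overline\bF_p$-subalgebra of $k$. Write $X_U$ for the pullback of $\fX_T$. After enlarging this subalgebra, we may assume the following:
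\begin{itemize}
\item $X_U$ has a section;
\item $P$ extends to a smooth projective commutative group scheme $P_U$, with a homomorphism to $\Pic_{X_U/U}$ extending the given one;
\item the $Z_a$ extend to closed subschemes $Z_{a,U}\subset P_U$, and for each closed point $y\in U$ the fibers $Z_{1,y},\dots,Z_{s,y}$ are the irreducible components of the locus $h^i_\Hdg\geqslant m$ in $P_y$.
\end{itemize}
Lemma \ref{finite} applies at every $y$ with the same $c$ and $s$, hence with the same $n_0$. Put $N=1+pn_0$. Then $[N]Z_{a,y}=Z_{a,y}$ for all $a$ and $y$. Closed points are dense in $Z_{a,U}$, so $[N]Z_a\subset Z_a$, and equality holds because $[N]$ is finite. By Lemma \ref{degree}, $Z_a$ is a torsion coset.
\end{proof}

\begin{corollary}
Assume $p>2d+1$. If $\omega_X\otimes L$ has a non-zero section for some numerically trivial line bundle $L$, then the Kodaira dimension of $X$ is non-negative.
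\end{corollary}
\begin{proof}
The locus $S^{d,0}_1$ is not empty, so it contains a line bundle of finite order $n$. Then $H^0(X,\omega_X^{\otimes n})\neq0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bms} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.
\bibitem{cu} \DJ o\`an Trung Cuong, \emph{Hodge cohomology of \'etale Nori finite vector bundles}, arXiv preprint, 2009.
\bibitem{di} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.
\bibitem{dw} C. Deninger and A. Werner, \emph{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 553--597.
\bibitem{ek} H. Esnault and M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math. 8 (2020).
\bibitem{eo} H. Esnault and A. Ogus, \emph{Hodge cohomology of invertible sheaves}, in: Motives and algebraic cycles, Fields Inst. Commun. 56, 2009; arXiv:0709.3447.
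\bibitem{fa} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.
\bibitem{fm} J.-M. Fontaine and W. Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987), 179--207.
\bibitem{gl} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.
\bibitem{hi} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988), 575--603.
\bibitem{mi} Y. Min, \emph{Integral $p$-adic Hodge theory of formal schemes in low ramification}, Algebra Number Theory 15 (2021); arXiv:2004.04436.
\bibitem{mw} Y. Min and Y. Wang, \emph{Integral $p$-adic non-abelian Hodge theory for small representations}, arXiv:2304.07078.
\bibitem{no} M. V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982), 73--122.
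\bibitem{pr} R. Pink and D. Roessler, \emph{A conjecture of Beauville and Catanese revisited}, Math. Ann. 330 (2004), 293--308.
\bibitem{ra} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979), 87--148.
\bibitem{sc} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.
\bibitem{se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.
\bibitem{si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 361--401.
\bibitem{st} The Stacks Project, \url{https://stacks.math.columbia.edu}.
\bibitem{wi} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. 553 (2002), 1--16.
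\bibitem{wu} M. W\"urthen, \emph{Vector bundles with numerically flat reduction on rigid analytic varieties and $p$-adic local systems}, arXiv:1910.03727.
\end{thebibliography}

\end{document}
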